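\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage{hyperref}

\def\le{\leqslant}
\def\ge{\geqslant}
\def\C{\mathbb{C}}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\cO{\mathcal{O}}
\def\cA{\mathcal{A}}
\def\cF{\mathcal{F}}
\def\cM{\mathcal{M}}
\def\eps{\varepsilon}
\newcommand{\sminus}{\smallsetminus}
\DeclareMathOperator{\conj}{conj}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sec}{Sec}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\sign}{sign}

\swapnumbers
\newtheorem{theom}{\itshape Theorem}[section]
\newtheorem{corone}[theom]{\itshape Corollary 1}
\newtheorem{cortwo}[theom]{\itshape Corollary 2}
\newtheorem{lem}[theom]{\itshape Lemma}

\begin{document}

\title[Vassiliev invariants of real algebraic links]
{The encomplexed writhe and the Vassiliev invariants of real algebraic links}
\author{Claude}
\date{Autonomous unpublished manuscript}

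\begin{abstract}
For irreducible real algebraic links of degree $d$ and genus $g$ in
projective $3$-space, all Vassiliev invariants of order at most
$d-g-4$ are determined, with values in any abelian group. Each of them
is, in a unique way, a polynomial in Viro's encomplexed writhe whose
coefficients are Vassiliev invariants of smooth links. The bound is
optimal: the description fails in order $d-g-3$ for every $d\ge4$ and
every $g\le d-3$.
\end{abstract}

\maketitle

\section{Introduction}\label{sI}

Viro \cite{Viro} proved that the writhe of a plane projection of a real
algebraic link becomes a rigid isotopy invariant once the solitary
double points are counted with suitable signs. He called the result
the \textit{encomplexed writhe} and observed that it is a Vassiliev
invariant of order $1$. He also pointed out that each family of real
algebraic curves may carry a Vassiliev theory of its own. In this
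paper that theory is computed through a range of orders which is, in
general, the largest possible.

The introduction is informal. Precise statements are in Section
\ref{sStat}. The word \textit{degree} is reserved for curves and the
word \textit{order} for invariants.

\subsection{Algebraic links and their invariants}\label{sI1}
Viro's theorem has been developed in several directions. Ekholm
\cite{Ek} gave a homological definition of the encomplexed writhe and
extended it to higher dimensions. Agostini and Kummer \cite{AK} defined,
under some hypotheses on the curve, a version over an arbitrary field.
Bj\"orklund \cite{B1} classified rational knots of degree at most $5$
up to rigid isotopy. Mikhalkin and Orevkov treated degree $6$ in
\cite{MO1} and classified the links of maximal writhe in
\cite{MO2}, \cite{MO3}.

The result closest in spirit to ours is Bj\"orklund's classification
\cite{B2} of \textit{flexible} links, which are smooth surfaces in
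$\C P^3$ imitating real algebraic curves. Once the degree and the
topological type of the surface are fixed, a flexible link is
determined by its real part and its encomplexed writhe. This does not
describe rigid isotopy invariants, since there is no a priori reason
for such an invariant to extend to flexible links. To my knowledge, the
Vassiliev invariants of algebraic links of arbitrary degree have not
been determined before, even in order $1$.

\subsection{Nothing is added but the writhe}\label{sI2}
In a generic deformation of the kind considered here, an algebraic link
becomes singular in two ways. Either two real branches pass through
each other, or two conjugate imaginary branches do. A Vassiliev
invariant of the real part sees only the first event. The encomplexed
writhe sees both. Products of these invariants have finite order, and
it is natural to look for others, for instance for a new invariant of
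order $2$ obtained by encomplexing the Casson invariant.

Theorem \ref{main} says that there are no others up to order $d-g-4$,
where $d$ is the degree and $g$ the genus. In this range every
invariant is a polynomial in the encomplexed writhe with topological
coefficients, and these polynomials satisfy no relations. The
coefficients may take values in any abelian group, and the curves are
not assumed to be general. For knots the answer can be put as follows:
if the encomplexed writhe is used to frame the real part, then the
Vassiliev theory of algebraic knots coincides in this range with that
of framed knots in $\R P^3$.

\subsection{Where the description fails}\label{sI3}
Consider the invariant equal to $1$ on links of maximal writhe and to
$0$ on all other links. As a polynomial in the writhe it has degree
about $d^2/2$. Nevertheless its order is only $d-g-3$, because a link
of maximal writhe cannot acquire more than $d-g-3$ double points. This
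gives Theorem \ref{sharp}: the number $d-g-4$ cannot be increased.

\subsection{Sources of the method}\label{sI4}
The study of knot invariants through finite-dimensional spaces of maps
is due to Vassiliev \cite{Va1}. The integration of invariants of
singular links, one double point at a time, follows Stanford \cite{St},
Kalfagianni \cite{Kal} and Vassiliev \cite{Va2}. In a general
$3$-manifold this integration meets obstructions carried by loops. The
point of our proof is that all the relevant loops can be realized by
algebraic curves, where the obstructions vanish automatically. The
projection from general points of a curve in Section \ref{sSpecial}
adapts a device of Eisenbud and Harris \cite{H}. The geometry of links
of maximal writhe used in Section \ref{sMax} is due to Mikhalkin and
Orevkov \cite{MO2}, \cite{MO3}.

\section{Vassiliev invariants of real algebraic projective links}\label{sV}

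Fix a closed connected oriented surface $\Sigma$ of genus $g$ with an
orientation reversing involution $\conj$. We assume that its fixed set
$S$ is nonempty, and fix an orientation of $S$. Fix also a positive
integer $d$ and a class $\eps\in H^1(S;\Z/2)$ with
$\eps[S]\equiv d\bmod2$. The \textit{class} of a map to $\R P^3$ is the
pull-back of the generator of $H^1(\R P^3;\Z/2)$.

\subsection{Families of links}\label{sFam}
A \textit{curve} of the family $\cF=\cF(\Sigma,d,\eps)$ is a pair
$A=(J,f)$. Here $J$ is a complex structure on the oriented surface
$\Sigma$ for which $\conj$ is antiholomorphic, and
$f\colon\Sigma\to\C P^3$ is an equivariant holomorphic map of degree
$d$ whose \textit{real part} $\R A=f|_S\colon S\to\R P^3$ has class
$\eps$. The curve is a \textit{link} if $f$ is an embedding. An
\textit{invariant} is a function on links, with values in an abelian
group $G$, which is constant on paths of links.

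Every irreducible real algebraic link with oriented real part is the
image of a link of some family, and a rigid isotopy invariant in the
usual sense is an invariant of that family. For $g=0$ there is one
family for each $d$, that of rational knots of degree $d$.

Let $\C w(A)$ be the encomplexed writhe of the oriented link $A$, that
is, the sum of the local writhes of all real double points of a generic
projection. By Viro's theorem \cite{Viro} it is an invariant, and it
changes sign under a mirror reflection. The projection has
$$
N=\tfrac12(d-1)(d-2)-g
$$
double points, and the imaginary ones come in pairs. Hence
$$
u(A)=\tfrac12\bigl(\C w(A)+N\bigr)
$$
is an integer between $0$ and $N$.

\subsection{Cubes and order}\label{sCubes}
Call a curve \textit{nodal} if $f$ is an embedding except for finitely
many double points, all of them real and each with two distinct tangent
lines. A double point is a \textit{crossing} if its branches are real,
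and \textit{solitary} if they are conjugate. A nodal curve has
\textit{type} $(j,k)$ if it has $j$ crossings and $k$ solitary points.

An \textit{$m$-cube} is a germ of a smooth family of curves $A_t$,
$t\in\R^m$, with the following properties. The curve $A_0$ is nodal
with $m$ double points. The two branches at the $i$th of them meet
exactly when $t_i=0$, and pass through each other transversally as
$t_i$ changes sign. The $2^m$ open orthants consist of links, the
\textit{resolutions} of $A_0$.

As observed in \cite{Viro}, a change of sign of $t_i$ reverses exactly
one local writhe in a generic projection, for either kind of double
point. We choose the signs of the $t_i$ so that
\begin{equation}\label{eU}
u(A_t)=u_0+\#\{i\mid t_i>0\}.
\end{equation}
At a crossing this is the usual sign convention of knot theory. The
\textit{derivative} of an invariant $v$ on the cube is
$$
\partial v=\sum\sign(t_1\cdots t_m)\,v(A_t),
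$$
with one term for each orthant. The invariant has \textit{order at most
$n$} if its derivative vanishes on all $(n+1)$-cubes. It then vanishes
on all larger cubes too.

A \textit{smooth link} is an embedding $S\to\R P^3$ of class $\eps$.
A \textit{$j$-singular link} is an immersion of class $\eps$ whose only
multiple points are $j$ double points with distinct tangent lines.
Derivatives and order are defined for invariants of smooth links in
the usual way.

\subsection{Polynomials in the encomplexed writhe}\label{sStat}
By a \textit{polynomial of weight at most $n$} we mean an expression
\begin{equation}\label{eP}
P(A)=\sum_{k=0}^n\binom{u(A)}{k}\,v_k(\R A),
\end{equation}
where $v_k$ is a $G$-valued invariant of smooth links of order at most
$n-k$. If not all $v_k$ vanish, the \textit{weight} of $P$ is the
maximum of $k+\ord v_k$ over the nonzero $v_k$.

\begin{theom}\label{main}
Let $0\le n\le d-g-4$. An invariant of the links of $\cF$ has order at
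most $n$ if and only if it is a polynomial \eqref{eP} of weight at most
$n$. The coefficients $v_0,\dots,v_n$ are uniquely determined by the
invariant.
\end{theom}

This theorem is proved in Sections \ref{sDer}--\ref{sSpecial}.

\begin{corone}\label{cor1}
Let $1\le n\le d-g-4$. Two links of $\cF$ have the same invariants of
order at most $n$ if and only if their encomplexed writhes are equal and
their real parts have the same invariants of order at most $n$.\qed
\end{corone}

For an oriented null-homologous knot in $\R P^3$, let $\lambda$ be half
the linking number of its two lifts to $S^3$.

\begin{cortwo}\label{cor2}
The invariants of order at most $1$ of rational knots of degree $d\ge5$
are $a+ub$ if $d$ is odd and $a+ub+\lambda c$ if $d$ is even, with
unique $a,b,c\in G$.
\end{cortwo}

\begin{proof}
We must find the invariants $v_0$ of order at most $1$ of smooth knots.
The derivative of $v_0$ at a $1$-singular knot depends only on the
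classes of its two loops in $\pi_1(\R P^3)$. If one loop is
contractible, the singular knot is homotopic to one with a small kink,
and the derivative vanishes. The remaining case, in which neither loop
is contractible, occurs only for even $d$. The derivative of $\lambda$
equals $1$ in this case and $0$ otherwise.
\end{proof}

\begin{theom}\label{sharp}
Let $d\ge4$ and $g\le d-3$. Suppose that $\cF$ contains a link with
$\C w=N$. Put $\mu(A)=1$ if $\C w(A)=N$ and $\mu(A)=0$ otherwise. Then
the $\Z$-valued invariant $\mu$ has order at most $d-g-3$, but it is
not a polynomial of weight at most $d-g-3$. Such a family $\cF$ exists
for every such pair $d$, $g$.
\end{theom}

This theorem is proved in Section \ref{sMax}. In particular, for
rational knots of any degree $d\ge4$ the description of Theorem
\ref{main} holds through order $d-4$ and fails in order $d-3$.

\subsection{Derivatives of a polynomial}\label{sDer}
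Let $\cM_j$ be the space of pairs $(\gamma,D)$, where
$\gamma\colon S\to\R P^3$ is a smooth map of class $\eps$ and $D$ is a
set of $j$ disjoint pairs of points of $S$, each pair having a single
image under $\gamma$. These are the \textit{marked} double points. Thus
$\gamma$ is a map of the graph $\Gamma_D$ obtained from $S$ by
identifying the pairs. Its homotopy class is given by its class in
$H^1(\Gamma_D;\Z/2)$. Therefore $\cM_j$ has finitely many components,
and each of them is preserved by a mirror reflection. Two $j$-singular
links in one component are related by isotopies and crossing changes.
So the derivative of an invariant of order at most $j$ takes the same
value on them.

On an $m$-cube put $x_i=1$ if $t_i>0$ and $x_i=0$ if $t_i<0$. A function
on the orthants is a multilinear polynomial in the $x_i$, and its
derivative is the coefficient of $x_1\cdots x_m$. By \eqref{eU}, the
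function $\binom uk$ has degree at most $k$, and its part of degree $k$
is the $k$th elementary symmetric polynomial. The function $v_k(\R A_t)$
has degree at most $\ord v_k$ and involves only the variables of the
crossings. Hence a polynomial of weight at most $n$ has order at most
$n$. This is the ``if'' part of Theorem \ref{main}.

Moreover, if $P$ has weight at most $m$, then on an $m$-cube
\begin{equation}\label{eTop}
\partial P=\sum_I\partial v_{m-|I|}(\gamma_I).
\end{equation}
Here $I$ runs over the subsets of the set of crossings of $A_0$, and
$\gamma_I$ is the singular link obtained from $\R A_0$ by resolving the
other crossings in any way. The term corresponding to $I$ depends only
on the component of $\cM_{|I|}$ containing $\gamma_I$.

\subsection{Pinched curves}\label{sPinch}
Fix a complex structure $J$ and put $C=(\Sigma,J)$. Let
$Z=\{Z_1,\dots,Z_m\}$ be a set of disjoint real effective divisors of
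degree $2$ on $C$. The \textit{pinched curve} $X_Z$ is obtained by
contracting each $Z_i$ to a point: its regular functions are those
which are constant on each scheme $Z_i$. The contracted point is a
crossing, a solitary point or a cusp, according as $Z_i$ consists of
two real points, two conjugate points or a doubled point. The
arithmetic genus of $X_Z$ is $g+m$.

Once we shall also glue three further real points into a triple point
with three independent tangent directions. This adds $2$ to the
arithmetic genus.

Let $X$ be any of these curves. A real map $f\colon X\to\C P^3$ of
degree $d$, of class $\eps$ on $S$, is \textit{nonspecial} if
$H^1(X,f^*\cO(1))=0$. It is \textit{regular} if it is a nonspecial
embedding. We use the same words for the corresponding curve of $\cF$.
A nonspecial map stays nonspecial when some of the singular points of
$X$ are normalized. The tangent bundle $T$ of $\C P^3$ is a quotient of
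$\cO(1)^4$, so a nonspecial map has $H^1(X,f^*T)=0$.

Let $\cA_{j,k}$ be the space of pairs $(Z,f)$ in which $Z$ consists of
$j$ pairs of distinct real points and $k$ pairs of conjugate imaginary
points, and $f\colon X_Z\to\C P^3$ is nonspecial. Passing to the real
part gives a map $\cA_{j,k}\to\cM_j$. We shall see that $\cA_{j,k}$ is a
manifold, in which the regular curves of types $(j+1,k)$ and $(j,k+1)$
form a hypersurface. We call its components \textit{walls}. A path in
$\cA_{j,k}$ is \textit{generic} if it consists of regular curves of type
$(j,k)$, except at finitely many moments when it crosses a wall
transversally.

\subsection{Reduction of Theorem \ref{main} to Lemmas}\label{sRed}
The theorem follows from four lemmas. In the first three, $C$ is fixed.

\begin{lem}\label{lInd}
Let $f$ be a regular map of a pinched curve with $m$ singular points.
The real maps $C\to\C P^3$ close to $f$ form a manifold. On it there are
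functions $t_1,\dots,t_m$ with independent differentials such that the
$i$th singular point persists exactly when $t_i=0$. No other singular
points appear, and all these maps are regular maps of pinched curves.
A cusp of $f$ can be turned, within the submanifold $\{t=0\}$, both into
a solitary point and into a crossing with a small loop.
\end{lem}

Thus a regular nodal curve $A$ is the center of a cube, and
$\partial v(A)$ is well defined. On a generic path in $\cA_{j,k}$ the
function $\partial v$ is constant between the walls. Its jump at a wall
is, up to the sign of the passage, the value of $\partial v$ on the
wall.

\begin{lem}\label{lEx}
Let $X$ be a pinched curve, possibly with a triple point, of arithmetic
genus at most $d-3$. Let $\Gamma$ be the image of $S$ in $X$. Every
element of $H^1(\Gamma;\Z/2)$ which pulls back to $\eps$ is the class of
a regular map of $X$.
\end{lem}

\begin{lem}\label{lLift}
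Let $j+k\le d-g-4$, and let $A_0$, $A_1$ be regular curves of type
$(j,k)$. Every path in $\cM_j$ from $\R A_0$ to $\R A_1$ is homotopic,
with fixed ends, to the real part of a generic path in $\cA_{j,k}$ from
$A_0$ to $A_1$.
\end{lem}

\begin{lem}\label{lDense}
If $d\ge g+3$, every link of $\cF$ can be joined to a regular link by a
path of links.
\end{lem}

\begin{proof}[Proof of uniqueness in Theorem \ref{main}]
Let $P$ have weight $m\le d-g-3$. Take the largest $k$ with $v_k\ne0$
and $k+\ord v_k=m$, and put $j=m-k$. The derivative of $v_k$ is nonzero
on some component of $\cM_j$. By Lemma \ref{lEx} there is a regular curve
$A$ of type $(j,k)$ with $\R A$ in this component. By the choice of $k$,
all terms of \eqref{eTop} with $|I|<j$ vanish. Hence
\begin{equation}\label{eNonzero}
\partial P(A)=\partial v_k(\R A)\ne0 .
\end{equation}
So $P$ is not the zero function. Since each $\cM_j$ has finitely many
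components, we have proved more: for each $C$ there is a \textit{finite}
set of regular links on $C$ such that a polynomial of weight at most
$n$ is determined by its values on this set.
\end{proof}

\begin{proof}[Proof of existence in Theorem \ref{main}]
Let $v$ have order at most $n$. In Section \ref{sInt} we deduce from
Lemmas \ref{lInd}--\ref{lLift} that for each $J$ there is a polynomial
$P_J$ of weight at most $n$ which agrees with $v$ on all regular links
with complex structure $J$.

The finitely many test links on $(\Sigma,J)$ have $H^1(C,f^*T)=0$, so
they follow any small deformation $J'$ of $J$ and stay regular. Since
$v$ and $P_{J'}$ are invariants, $P_{J'}$ agrees with $P_J$ on the test
links. Hence $P_{J'}=P_J$. The admissible complex structures are the
conformal classes of $\conj$-invariant metrics, so any two are joined by
a path. Thus one polynomial agrees with $v$ on all regular links. By
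Lemma \ref{lDense} it agrees with $v$ on all links.
\end{proof}

\subsection{Integration}\label{sInt}
We first recall the local part of the standard argument,
cf.~\cite{St}, \cite{Kal}, \cite{Va2}. A generic path $\omega$ in $\cM_j$
consists of $j$-singular links, except at finitely many moments when it
passes through a $(j+1)$-singular link. For an isotopy invariant $\varphi$
of $(j+1)$-singular links, let $\int_\omega\varphi$ be the sum of its
values at these moments, taken with the signs of the passages.

A generic homotopy of paths meets four kinds of strata of codimension
$2$:
\begin{enumerate}
\item two additional double points;
\item a tangency of the branches at a marked double point;
\item an ordinary cusp;
\item a third branch through a marked double point, with the three
tangent vectors independent.
\end{enumerate}
The integral over a small loop around a stratum (1) vanishes if the
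jump of $\varphi$ at a $(j+2)$-singular link does not depend on which
double point is resolved. The integral around a stratum (2) always
vanishes. Indeed, in the model with branches $(x,0,0)$ and
$(x,\alpha x+x^2,\beta x)$, the loop crosses the line $\beta=0$ twice,
with opposite signs, at isotopic singular links. The vanishing of the
integrals around the strata (3) and (4) is expressed by saying that
$\varphi$ satisfies the \textit{one-term} and \textit{four-term
relations}.

Now fix $C$ and an invariant $v$ of order at most $n\le d-g-4$. Let
$0\le k\le n$ and suppose that
\begin{equation}\label{eHyp}
\text{$\partial v=0$ at all regular nodal curves with more than $k$
solitary points.}
\end{equation}
This holds for $k=n$. We construct isotopy invariants $\varphi_j$ of
$j$-singular links, $j\ge0$, with the following properties.
\begin{enumerate}
\item[(a)] If $\gamma_\pm$ are the two resolutions of any double point
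of a $(j+1)$-singular link $\gamma$, then
$\varphi_j(\gamma_+)-\varphi_j(\gamma_-)=\varphi_{j+1}(\gamma)$.
\item[(b)] $\varphi_j(\R A)=\partial v(A)$ for every regular curve $A$ of
type $(j,k)$.
\item[(c)] $\varphi_j$ satisfies the one-term and four-term relations.
\end{enumerate}
For $j>n-k$ put $\varphi_j=0$. Suppose that $j\le n-k$ and that the
invariants with larger indices have been constructed.

\smallskip\noindent\textit{Definition of $\varphi_j$.}
By (a) and (c) for $\varphi_{j+1}$, the integral
$\int_\omega\varphi_{j+1}$ depends only on the homotopy class of $\omega$
with fixed ends. Let $\omega$ join the real parts of two regular curves
$A_0$, $A_1$ of type $(j,k)$. By Lemma \ref{lLift} we may assume that it
is the real part of a generic path in $\cA_{j,k}$. At a wall of type
$(j,k+1)$ the function $\partial v$ does not jump, by \eqref{eHyp}. At a
wall of type $(j+1,k)$ its jump is given by $\varphi_{j+1}$, by (b).
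Therefore
\begin{equation}\label{eInt}
\int_\omega\varphi_{j+1}=\partial v(A_1)-\partial v(A_0).
\end{equation}
By Lemma \ref{lEx}, every component of $\cM_j$ contains the real part of
a regular curve $A$ of type $(j,k)$. For a $j$-singular link $\gamma$ in
this component put
$$
\varphi_j(\gamma)=\partial v(A)+\int_\omega\varphi_{j+1},
$$
where $\omega$ goes from $\R A$ to $\gamma$. By \eqref{eInt} this depends
neither on $A$ nor on $\omega$. Properties (a) and (b) follow at once.

\smallskip\noindent\textit{Reduction of \textup{(c)} to algebraic curves.}
Each instance of a relation for $\varphi_j$ is attached to a degenerate
link. This link has either a cusp and $j-1$ double points, or a triple
point and $j-2$ double points. The expression which has to vanish is
unchanged by isotopies of the degenerate link. It is also unchanged by
crossing changes, because by (a) its jump is an instance of the same
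relation for $\varphi_{j+1}$.

Consider two degenerate links with the same singular points in $S$ and
the same class on the quotient graph. In the case of a triple point,
assume also that the two triples of tangent vectors define the same
orientation. Then the germs at the singular points can be deformed into
each other, and this deformation extends to a homotopy. By general
position, the two links are related by isotopies and crossing changes.
So it suffices to check one instance for each such set of data.

Take a pinched curve $X$ with the prescribed singular points on $S$ and
with $k$ solitary points. In both cases its arithmetic genus is
$g+j+k\le d-4$. Lemma \ref{lEx} gives a regular map $f$ of $X$ of the
prescribed class. A mirror reflection, if necessary, gives the
prescribed orientation at the triple point.

\smallskip\noindent\textit{The one-term relation.}
By Lemma \ref{lInd}, arbitrarily close to $f$ there are regular curves
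$A'$ and $A''$ on $\{t=0\}$ in which the cusp has become a crossing with
a small loop and a solitary point, respectively. Their derivatives are
alternating sums over the same orthants. Hence
$\varphi_j(\R A')=\partial v(A')=\pm\partial v(A'')=0$ by \eqref{eHyp}.

\smallskip\noindent\textit{The four-term relation.}
Let $a,b,c\in S$ form the triple point, with $\{a,b\}$ marked. Let $X'$
be the curve obtained from $X$ by detaching $c$. Then $f$ is a point of
$\cA_{j-1,k}$. Since $H^1(X,f^*T)=0$, the map
$$
H^0(X',f^*T)\to T_{f(a)},\qquad \dot f\mapsto\dot f(c)-\dot f(a),
$$
is surjective. So there is a $2$-disk in $\cA_{j-1,k}$ centered at $f$,
along which the third branch moves away from the double point in all
directions normal to itself.

On a small circle in this disk the third branch meets each of the other
two branches twice. At each of these four moments a point close to $a$
or $b$ is glued to a point close to $c$. This gluing imposes a
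nontrivial linear condition on the sections of the pull-back of $\cO(1)$
to $X'$, since it does so in the limit $X$. Hence the four curves are
regular of type $(j,k)$, and the circle is a generic path. The sum of the
four jumps of $\partial v$ along it is zero. By (b), this is the required
relation.

\smallskip\noindent\textit{Conclusion.}
The invariant $v_k=\varphi_0$ of smooth links has order at most $n-k$, by
(a). The invariant $v'=v-\binom uk v_k$ has order at most $n$. By (b), its
derivative vanishes at all regular curves of type $(0,k)$. By Lemma
\ref{lInd}, its derivative at a regular nodal curve with at least $k$
solitary points is an alternating sum of derivatives at regular curves of
type $(0,k)$, and so vanishes too. Thus $v'$ satisfies \eqref{eHyp} with
$k-1$ in place of $k$. Repeating the construction for $k=n,n-1,\dots,0$,
we are left with an invariant which vanishes on all regular links on
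$C$. This produces $P_J$.\qed

\subsection{Proof of Lemmas \ref{lInd} and \ref{lEx}}\label{sIndEx}

\begin{proof}[Proof of Lemma \ref{lInd}]
Let $\nu\colon C\to X$ be the normalization. The exact sequence
$$
0\to f^*T\to\nu_*\nu^*f^*T\to
\bigoplus_i(\cO_{Z_i}/\C)\otimes T_{f(Z_i)}\to0
$$
and the vanishing of $H^1(X,f^*T)$ show that $H^1(C,\nu^*f^*T)=0$ and that
$H^0(C,\nu^*f^*T)$ maps onto the direct sum. The first fact implies that
the maps close to $f$ form a manifold.

Choose a real affine chart at the $i$th singular point. Choose also a
real rational function $z$ on $C$ which embeds a neighborhood of $Z_i$
in $\C$. For a map $h$ close to $f$ and a divisor $a+b$ close to $Z_i$
put
$$
\delta_i(h,a+b)=\frac{h(a)-h(b)}{z(a)-z(b)}\in\C^3 .
$$
This is holomorphic in the divisor, also where $a=b$, and takes real
values on real arguments. The map $h$ fails to be an embedding exactly
when some $\delta_i(h,\cdot)$ has a zero.

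At $(f,Z_i)$ the derivative of $\delta_i$ with respect to the divisor has
rank $2$. At a double point this holds because the tangent lines are
distinct. At a cusp it follows from the model $(z^2,z^3,0)$, where
$\delta_i=(e_1,e_1^2-e_2,0)$ in terms of the elementary symmetric
functions $e_1$, $e_2$ of $z(a)$, $z(b)$. So two of the three equations
$\delta_i=0$ determine a unique divisor $Z_i(h)$, which is real for real
$h$. The third equation becomes $t_i(h)=0$.

The surjectivity noted above says that
$h\mapsto(\delta_i(h,Z_i))_i$ is a submersion at $f$. Hence the $dt_i$
are independent, and every set of real divisors close to $Z$ is
contracted by some map close to $f$. This gives the assertion on cusps.
Nonspeciality of the nearby maps follows from semicontinuity.
\end{proof}

For the next two lemmas we need a dimension count over $\C$. Let $X$ be
an integral projective curve of arithmetic genus $p$, and let
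$\xi\subset X$ be a subscheme of length $l\ge0$. We claim that
\begin{equation}\label{eCodim}
\operatorname{codim}\{L\in\Pic^dX\mid H^1(L\otimes I_\xi)\ne0\}
\ge d-p+2-l .
\end{equation}
Put $F=\mathcal{H}om(I_\xi,\omega_X)$. By duality $\chi(F)=p-1+l$, and
$H^1(L\otimes I_\xi)\ne0$ means that $L$ embeds in $F$. The quotient $F/L$
has length $e=2p-2+l-d$. The tangent space to the Quot scheme of $F$ at
this quotient is $\Hom(L,F/L)$, which has dimension $e$. So these $L$ form
a set of dimension at most $e$. Since $\dim\Pic^dX=p$, this proves
\eqref{eCodim}.

On the curves of Section \ref{sPinch} the subschemes of length $2$ form a
family of dimension $2$. Hence \eqref{eCodim} implies:
\begin{equation}\label{eAmple}
\parbox{.8\textwidth}{outside a subset of $\Pic^dX$ of codimension at
least $d-p-2$, the bundle $L$ is very ample and $H^1(L)=0$.}
\end{equation}
Such an $L$ embeds $X$ in $\C P^r$ with $r=d-p$. Denote by $\Sec$ the
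union of the lines spanned by the subschemes of length $2$. It has
dimension at most $3$. A quadruple of sections of $L$ embeds $X$ in
$\C P^3$ if and only if its common zero set $\Lambda\subset\C P^r$ misses
$\Sec$. Each point of $\C P^r$ imposes four linear conditions on the
quadruple, so a general quadruple gives an embedding.

We shall also use the classical fact that the real line bundles on $C$ of
degree $d$ whose real part has first Stiefel--Whitney class $\eps$ form a
nonempty connected manifold, see \cite{GH}.

\begin{proof}[Proof of Lemma \ref{lEx}]
Take such a bundle on $C$ and descend it to $X$ by real gluing data. The
signs of the gluings at points of $S$ can be chosen to give the
prescribed class on $\Gamma$. The real points near a real point of a
smooth variety are Zariski dense. So by \eqref{eAmple}, after a small
real perturbation, the bundle is very ample and has $H^1=0$. A general
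quadruple of real sections is the required map.
\end{proof}

\subsection{Proof of Lemma \ref{lLift}}\label{sLift}
Let $B$ be the manifold of pairs $(Z,L)$, where $Z$ is as in the
definition of $\cA_{j,k}$ and $L$ is a real line bundle of degree $d$ on
$X_Z$ of class $\eps$ on $S$. Put $p=g+j+k\le d-4$. By \eqref{eCodim}, the
pairs with $H^1(L)\ne0$ form a closed semialgebraic set of codimension at
least $2$. Over its complement the spaces $H^0(L)^4$ form a vector bundle,
and $\cA_{j,k}$ is an open subset of its real projectivization.

\smallskip\noindent\textit{General position.}
We claim that, outside a semialgebraic subset of codimension at least $2$,
each point of this projectivization is a regular curve of type $(j,k)$,
$(j+1,k)$ or $(j,k+1)$. By Lemma \ref{lInd} the curves of the last two
types form a smooth hypersurface.

It suffices to fix $X=X_Z$ and count complex parameters. By
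\eqref{eAmple} we may discard the bundles which are not very ample. For
each very ample bundle, the quadruples which are not embeddings have
codimension at least $1$. So we need to examine such quadruples only for
general $L$.

Apply \eqref{eCodim} to divisors $\xi$ supported in the smooth part of
$X$, with $d-p\ge4$. For $l=3$ the codimension is at least $3$, and for
$l=4$ it is at least $2$. Hence, for general $L$, the curve
$X\subset\C P^r$ has the following properties. It has finitely many
collinear triples of smooth points. Its coplanar quadruples of smooth
points form a family of dimension at most $2$. It has finitely many pairs
of smooth points with coplanar tangent lines.

Let $W\subset\Sec$ be the union of the following sets: the lines spanned
by subschemes of length $2$ which are nonreduced or meet a singular point;
the trisecants; the secants joining points with coplanar tangent lines;
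and the intersection points of pairs of distinct secants. By the above,
$\dim W\le2$. Discard the quadruples for which one of the following holds:
\begin{itemize}
\item $\Lambda$ meets $W$ (at most $2$ parameters, $4$ conditions);
\item $\Lambda$ contains two distinct points of $\Sec$ ($6$ parameters,
$8$ conditions);
\item $\Lambda$ contains a line which meets a secant $ab$ and lies in the
$3$-space spanned by the tangent lines at $a$ and $b$ ($5$ parameters,
$8$ conditions).
\end{itemize}
Each of these sets has codimension at least $2$.

For a remaining quadruple which is not an embedding, $\Lambda\cap\Sec$ is
a single point, lying on a unique secant $ab$. The map embeds the curve
obtained from $X$ by gluing $a$ to $b$ into a node. By uniqueness, the
pair $\{a,b\}$ is real if the quadruple is real. Since $L$ is very ample,
the gluing imposes one nontrivial condition on $H^0(X,L)$. So the new
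embedding is nonspecial. The claim is proved.

\smallskip\noindent\textit{Lifting the line bundle.}
Let $(\gamma_t,D_t)$, $0\le t\le1$, be the given path and $A_i=(J,f_i)$.
The pull-backs $\eta_t=\gamma_t^*\cO(1)$ form a real line bundle $\eta$
over the $2$-complex $Q=\bigcup_t\Gamma_{D_t}\times\{t\}$.

Join the bundles $f_0^*\cO(1)$ and $f_1^*\cO(1)$ on $C$ by a family $M_t$
of real line bundles. The tautological isomorphism of the real part of
$M_0$ with $\eta_0$ over $S$ extends over $S\times[0,1]$. At $t=1$ it
differs from the tautological one, up to homotopy, by a sign on each
component of $S$.

These signs can be corrected one at a time. Let $x_\tau$ run once around
a component $S_i$, and append to the family the loop
$M_1\otimes\cO(x_\tau-x_0)$. For $y\in S\sminus\{x_0\}$, the monodromy of
the real fiber over $y$ along this loop is $(-1)^s$, where $s$ is the
number of times $x_\tau$ passes through $y$. So the loop changes the sign
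on $S_i$ and on no other component. After reparametrizing, we may
therefore assume that the isomorphism is tautological at both ends.

Use this isomorphism to transfer the gluings at $D_t$ from $\eta_t$ to
$M_t$. The space of sets of $k$ conjugate pairs is connected, since
$(\Sigma\sminus S)/\conj$ is a connected surface. The real gluings at a
conjugate pair form a circle. So the solitary points of $A_0$, with their
gluings, can be joined to those of $A_1$. We obtain a path $(Z_t,L_t)$ in
$B$ whose real part over $Q$ is identified with $\eta$, tautologically at
both ends.

\smallskip\noindent\textit{Lifting the sections.}
After a small perturbation of the path, and of $(\gamma_t,D_t)$ with it,
all $L_t$ have $H^1(L_t)=0$. Join the quadruples defining $f_0$ and $f_1$
by a family of nonzero quadruples of real sections of $L_t$. By the
general position claim, another small perturbation gives a generic path
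in $\cA_{j,k}$.

Its real part and the given path are both defined by nowhere vanishing
sections of $\eta^{\oplus4}$ over $Q$, and these sections agree for
$t=0,1$. The complex $Q$ has dimension $2$, while $\R^4\sminus0$ is
$2$-connected. Hence the sections are homotopic relative to the ends.\qed

\subsection{Proof of Lemma \ref{lDense}}\label{sSpecial}
For $d\ge2g-1$, in particular for rational knots, all links are regular
and there is nothing to prove. In general we use two known theorems.

Ein \cite{Ein} proved that the Hilbert scheme of smooth connected curves
of degree $d$ and genus $g$ in $\C P^3$ is irreducible for $d\ge g+3$.
Kaji \cite{Kaji} proved that if the normalization map of a nonplanar
complex projective curve is unramified, then a general tangent line does
not meet the curve again.

Irreducibility alone is not enough, because a real singular point of a
variety need not be a limit of real smooth points. So we first move the
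link to a smooth point of the Hilbert scheme.

Let $L=f^*\cO(1)$, let $K$ be the canonical bundle of $C$, and let
$i=h^1(L)=h^0(K\otimes L^{-1})$. Suppose that a quadruple
$s_0,\dots,s_3\in H^0(L)$ defines an embedding with normal bundle
$\mathcal N$. Then $\mathcal N^*\otimes L$ is the kernel of the map from
$\cO^4$ to the bundle of $1$-jets of $L$. By duality, $H^1(\mathcal N)^*$
is the space of quadruples $\zeta_0,\dots,\zeta_3\in H^0(K\otimes L^{-1})$
such that, in local trivializations,
\begin{equation}\label{eObs}
\sum_a\zeta_as_a=0,\qquad\sum_a\zeta_a\,ds_a=0 .
\end{equation}
The absence of nonzero solutions of \eqref{eObs} is a Zariski open
condition on $(s_a)\in H^0(L)^4$. We show that it can be satisfied.

The complete linear system embeds $C$ in $\C P^{d-g+i}$. Project $i$ times
in succession from general points $x_1,\dots,x_i$ of the curve. At each
step the map remains birational, by the trisecant lemma. It also remains
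unramified: a general point is not a flex, and by Kaji's theorem it lies
on no tangent line at another point. We arrive in $\C P^{d-g}$, where
$d-g\ge3$, and a general further projection to the plane is unramified.
Thus there are sections $s_0,s_1,s_2$ of $L$ with common zero divisor
$E=x_1+\dots+x_i$ which, as sections of $L'=L(-E)$, define an unramified
map to the plane. Choose $s_3$ not vanishing at any point of $E$.

The first equation in \eqref{eObs} shows that $\zeta_3$ vanishes on $E$.
The $i$ points are general, so $\zeta_3=0$. The kernel of the surjection
from $\cO^3$ to the bundle of $1$-jets of $L'$ is $K^{-1}\otimes L'^{-2}$.
Hence $(\zeta_0,\zeta_1,\zeta_2)$ is a section of $L'^{-2}\otimes L^{-1}$.
This bundle has negative degree, so the section is zero.

Consequently a small real perturbation of the quadruple defining $f$ gives
a link with $H^1(\mathcal N)=0$, that is, a smooth real point of the
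Hilbert scheme. By Ein's theorem the real points near it are Zariski dense
in the whole Hilbert scheme. The nonspecial curves form a Zariski open
subset, which is nonempty by Lemma \ref{lEx}. So a short real path leads
to a nonspecial curve. Trivializing the family over this path
equivariantly, we get a path of links of $\cF$.\qed

\smallskip
This completes the proof of Theorem \ref{main}.

\section{Links of maximal writhe}\label{sMax}

We use two results of Mikhalkin and Orevkov
\cite[Theorems 2, 3 and Remark 1.5]{MO2}. First, for all $g$ and
$d\ge g+3$ there is an irreducible link of degree $d$ and genus $g$ which,
suitably oriented, has $\C w=N$. Second, if a nonplanar irreducible link
has $\C w=N$ for some orientation, then every generic real plane meets it
in at least $d-2$ real points.

\subsection{Nodal limits}\label{sNodal}
Imaginary intersection points persist under small deformations of a plane
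and of a curve. So a nonplanar curve $(J,f)$ which is a limit of links
with $\C w=N$ has the following property:
\begin{equation}\label{eStar}
\parbox{.8\textwidth}{for every real plane $H$, the divisor $f^*H$ has at
most two points outside $S$, counted with multiplicities.}
\end{equation}
The next lemma, for limits of links of maximal writhe, can be extracted
from the study of their chord diagrams in \cite{MO3}. For completeness we
give a direct proof.

\begin{lem}\label{lMax}
A nonplanar nodal curve with property \eqref{eStar} has at most $d-g-3$
double points.
\end{lem}

\begin{proof}
Let $m$ be the number of double points. No point $z\notin S$ has a real
image. Otherwise a real plane through $f(z)$ and the images of another
conjugate pair would violate \eqref{eStar}. In particular, all double
points are crossings. For $z\notin S$ let $\ell_z$ be the real line
through $f(z)$ and $f(\bar z)$. For $z\in S$ let $\ell_z$ be the tangent
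line.

The lines $\ell_z$ and $\ell_{z'}$ are disjoint unless
$z'\in\{z,\bar z\}$ or $z,z'$ form a crossing. Indeed, suppose that they
lie in a real plane $\{h=0\}$. If $z\in S$, then $h\circ f$ has a multiple
zero at $z$. Add to $h$ a small real linear form whose sign at $f(z)$ is
that of the leading coefficient of this zero. This produces at least two
imaginary zeros near $z$. If $z'\in S$ too, the same can be done
simultaneously at $z'$, because $f(z)\ne f(z')$. Zeros which were already
imaginary persist. In all cases we contradict \eqref{eStar}.

Fix $z_0\notin S$. The projection from $\ell_{z_0}$ is a real map
$\theta\colon\Sigma\to\C P^1$ of degree at most $d-2$. It takes the same
value at the two points of each crossing, since $\ell_{z_0}$ misses
$f(S)$. By \eqref{eStar}, $\theta^{-1}(\R P^1)=S$. Hence the preimage
$\Sigma_+$ of the closed upper half-plane is a connected surface with
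boundary $S$ and Euler characteristic $1-g$. If $S$ is oriented as this
boundary, $\theta|_S$ is an orientation preserving covering. We may assume
that $z_0\in\Sigma_+$.

Let $\tilde f$ be a local real lift of $f$ to $\C^4$. For
$z\in\Sigma_+\sminus S$, represent $\ell_z$ by the bivector
$\beta(z)=\operatorname{Re}\tilde f(z)\wedge\operatorname{Im}\tilde f(z)$.
Up to a positive factor it does not depend on the lift. The ray of
$\beta(z)$ extends continuously to $S$ as the ray of
$\tilde f\wedge\tilde f'$. For distinct $z,z'\in\Sigma_+$ not forming a
crossing, $\beta(z)\wedge\beta(z')\ne0$. The sign of this product is
constant, because the pairs of distinct interior points form a connected
dense set.

Attach to $\Sigma_+$ an arc for each crossing $\{a,b\}$, and call the
resulting complex $Y$. To the points of this arc assign the lines given by
the bivectors $(1-\tau)\beta(a)+\tau\beta(b)$, $0\le\tau\le1$. These lines
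are distinct and meet only at the double point. Since the sign above is
constant, lines assigned to two points of $Y$ which do not lie on one
closed arc are disjoint.

Take a real plane $H\supset\ell_{z_0}$ containing no double point.
Intersecting the lines with $H$, we map $Y\sminus\{z_0\}$ continuously and
injectively to the affine plane $H\sminus\ell_{z_0}$. Thus the oriented
surface obtained from $\Sigma_+$ by thickening the arcs into bands is
planar. Its Euler characteristic is $1-g-m$, so it has $g+m+1$ boundary
circles.

Each boundary circle consists of positively directed arcs of $S$ joined
at crossings, and each arc is used once. So $\theta$ has positive degree
on each circle, and these degrees add up to $\deg\theta$. Therefore
$g+m+1\le d-2$.
\end{proof}

\subsection{Proof of Theorem \ref{sharp}}\label{sSharp}
The existence of the family is the first result quoted above.

Consider a cube of dimension $d-g-2$. Its center has arithmetic genus
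$d-2$. It is not planar, since $d-2\ne(d-1)(d-2)/2$ for $d\ge4$. By Lemma
\ref{lMax}, none of its resolutions has $\C w=N$. So $\mu$ vanishes on all
the orthants, and $\mu$ has order at most $d-g-3$.

Suppose that $\mu$ is a polynomial of weight $m\le d-g-3$. Since
$\mu\ne0$, formula \eqref{eNonzero} gives a regular curve $A$ with $m$
double points and $\partial\mu(A)\ne0$. A mirror reflection preserves the
components of all the spaces $\cM_j$. So by \eqref{eTop} the derivative of
$\mu$ at the mirror image of $A$ has the same nonzero value.

Consequently both $A$ and its mirror image have resolutions with $\C w=N$.
In other words, $A$ has a resolution with $u=N$ and a resolution with
$u=0$. By \eqref{eU} this implies $N\le m\le d-g-3$, that is,
$(d-1)(d-2)/2\le d-3$. This inequality is false for every $d$.\qed

\subsection{Beyond the bound}\label{sBeyond}
Theorems \ref{main} and \ref{sharp} give the exact range for rational
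knots, and the exact range in terms of $d$ and $g$ for links. They do not
exclude a larger range for a particular family of positive genus which
contains no link of maximal writhe. The invariant $\mu$ is a function of
the writhe, and what fails in order $d-g-3$ is the bound on the weight. I
do not know the least order of an invariant which is not determined by the
writhe and the smooth isotopy type. By Theorem \ref{main} it is at least
$d-g-3$.

\end{document}
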